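\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHproblem}[theorem]{RH problem}
\numberwithin{equation}{section}

\begin{document}

\title[The focusing NLS equation on the circle]{Solving the focusing NLS equation on the circle\\ at a cost polylogarithmic in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fokas and Lenells expressed the periodic solutions of the nonlinear Schr\"odinger equation through a Riemann--Hilbert problem determined by the initial datum, under an assumption on its poles. In the focusing case their jumps can grow exponentially with $t$. For every smooth focusing datum we give a pole-free problem whose jumps depend on $(x,t)$ only through angles. We deduce that every solution with an analytic or Gevrey datum, homoclinic solutions included, can be evaluated to $p$ bits in a number of bit operations polynomial in $p+\log(2+|t|)$. The algorithm has to depend on the datum: one that is accurate for all data near an unstable plane wave needs at least $ct$ operations. However, a single algorithm attains the polynomial bound on a whole Gevrey ball if it may perturb the datum by $2^{-p}$.
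\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15, 35Q15, 68Q25.}

\noindent{\small{\sc Keywords}: Periodic solution, Riemann--Hilbert problem, homoclinic orbit, bit complexity, backward stability.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The inverse scattering transform \cite{ZS} gives the solution of the nonlinear Schr\"odinger (NLS) equation on the line at time $t$ without passing through the earlier times. On the circle, theta functions do the same for finite-gap data \cite{IK}. Riemann--Hilbert (RH) problems for general periodic data are more recent. McLaughlin and Nabelek \cite{MN} treated the KdV equation. Their method was carried over to the defocusing NLS equation in \cite{BZ}, and to the focusing one in \cite{BKTWZ} under assumptions which include the simplicity of all nonreal periodic eigenvalues. Using the unified transform, Fokas and Lenells \cite[Theorem 4.6]{FL} obtained a RH problem for both signs. They assume that a certain Weyl function $\tilde\Gamma$ has no poles on the contour and only finitely many, all simple, in the relevant quadrants. Their approach was continued in \cite{DFL,SKBP,KST}. Kotani, Wang, Xu and Zhang \cite{KWXZ} have recently constructed the flow for non-decaying data by means of Toeplitz operators.

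A solution formula does not by itself bound the work needed to evaluate the solution. The jumps in \cite{FL} contain the factors $e^{\pm4ik^2t}$, which oscillate on the real axis and can grow exponentially on the nonreal cuts. For KdV, Bilman, Nabelek and Trogdon \cite{BNT} compute periodic solutions from a RH problem of large genus, but give no error bound for the truncation of the genus. Schemes with proved error bounds and without time stepping are known for the Benjamin--Ono and Calogero--Sutherland equations \cite{ACD}. They rest on explicit formulas special to those equations.

In this paper we consider the focusing equation
\begin{equation}\label{NLS}
iq_t+q_{xx}+2|q|^2q=0,\qquad q(x,0)=q_0(x),\qquad q(x+\pi,t)=q(x,t).
\end{equation}
Other periods reduce to $\pi$ by scaling, and smooth data give global smooth solutions \cite{Bo}. This equation has a further difficulty. Nonreal multiple periodic eigenvalues produce exponential instabilities and homoclinic orbits \cite{LM}, and near these orbits rounding errors alone can destroy a long computation \cite{ASH}.

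\subsection{A solution which is effective for all times}
We prove the following.
\begin{enumerate}
\item[(i)] Every smooth solution of \eqref{NLS} is given by a RH problem on a union of circles, with no assumption on the spectrum. Its jumps depend on $(x,t)$ only through angles, and outside the circles its solution is bounded by an absolute constant (Theorem \ref{RHth}).
\item[(ii)] For every Gevrey datum, $q(x,t)$ can be computed to $p$ bits in time polynomial in $p+\log(2+|t|)$. For every smooth datum and every $\eta>0$, it can be computed in time $O((2^p(2+|t|))^\eta)$.
\item[(iii)] No single algorithm achieves the bound in (ii) for all data near the plane wave $\sqrt2e^{4it}$. A single algorithm does achieve it on any Gevrey ball in the sense of backward error.
\end{enumerate}
Statements (ii) and (iii) form the main result, Theorem \ref{mainth}. We know of no earlier cost bound sublinear in $t$ for general focusing periodic data. We do not treat the defocusing sign or optimize the polynomials, and we report no numerical experiments.

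Several tools are borrowed. Enclosing spectral singularities in a circle follows Bilman and Miller \cite{BM}. Replacing exponentials by constant phases is the $g$-function method \cite{DVZ}; see \cite{SKBP} for finite-band solutions of \eqref{NLS}. We also use Zhou's vanishing argument \cite{Zh} and dressing by elementary factors \cite{TU}. The doubling step in Section \ref{algsec} is an analytic version of the group law of a Jacobian. Doing such arithmetic by linear algebra is an idea of Khuri-Makdisi \cite{KM}, and Couveignes used repeated addition for approximate Jacobi inversion \cite{EC}.

\subsection{Outline of the paper}
Section \ref{monosec} treats the monodromy matrix and removes its multiple eigenvalues. Section \ref{phasesec} constructs the angles. Section \ref{mainsec} establishes the RH problem and states the main theorem. The upper bounds are proved in Section \ref{algsec}. Section \ref{exsec} works out the plane wave and proves the lower bound.

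\subsection{Notation}
We write $f(x)=\sum\hat f(m)e^{2imx}$. A \emph{Gevrey ball} is a set
\[
\mathcal G=\Big\{q_0:\ \|q_0\|_{\mathcal G}=\sum_m|\hat q_0(m)|e^{\sigma|m|^\gamma}\le\rho\Big\},\qquad \sigma,\rho>0,\quad 0<\gamma\le1 .
\]
A \emph{Gevrey datum} is an element of some such ball. We put $F^\dagger(k)=F(\bar k)^*$, and $|F|$ denotes the operator norm.

Given a large integer $n_0$, the index $n$ runs over $\{0\}\cup\{|n|>n_0\}$. The open disk $D_n$ has center $n$ and radius $r_n$, where $r_0=n_0+\frac14$ and $r_n=\frac14$ for $n\neq0$. The concentric disks $D_n^\pm$ have radii $r_n\pm\frac18$. We set
\[
\mathcal A_n=D_n^+\setminus\overline{D_n^-},\qquad E=\C\setminus\bigcup D_n,\qquad \Omega=\C\setminus\bigcup\overline{D_n^-}.
\]
If $f=\sum_lf_l((k-n)/r_n)^l$ on $\partial D_n$, then $P_n^-f$ is the sum over $l<0$, $P_n^+f=f-P_n^-f$, and $\|f\|_n=\sum|f_l|$.

Absolute constants are denoted by $C_0$. The constants $C,c$ may depend on $q_0$, but only on $\mathcal G$ in statements about a ball $\mathcal G$. For $n\ne0$ and $f$ analytic on $\mathcal A_n$, both $\|f\|_n$ and $\sup_{\mathcal A_n}|P_n^\pm f|$ are at most $C_0\sup_{\mathcal A_n}|f|$.

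\section{The monodromy matrix}\label{monosec}

Let $q$ be a smooth solution of \eqref{NLS}. Let $\Psi(x,t,k)$ solve $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, $\Psi(0,0,k)=I$, where
\[
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad U=-ik\sigma_3+Q,\qquad V=-2ik^2\sigma_3+2kQ-i(Q_x-|q|^2)\sigma_3 .
\]
Then $\Psi$ is entire in $k$, $\det\Psi=1$ and $\Psi^\dagger\Psi=I$. The initial datum determines
\[
T=\Psi(\pi,0,\cdot),\qquad\Delta=\tr T,\qquad N=i\big(T-\tfrac12\Delta I\big),\qquad R=1-\tfrac14\Delta^2 .
\]
We have $\tr N=0$, $N^\dagger=N$ and $N^2=RI$, and $0\le R\le1$ on $\R$. The zeros of $R$ are the periodic and antiperiodic eigenvalues.

\subsection{Behavior for large $k$}
Estimates of the following kind are known \cite{DM,GK}. We prove the form that we need.

\begin{lemma}\label{asym}
We have $N=O(e^{\pi|\im k|})$ on $\C$. For all large $n_0$ the following hold.
\begin{enumerate}
\item[(a)] $R$ has $4n_0+2$ zeros in the square $|\re k|+|\im k|<n_0+\frac1{16}$. For $|n|>n_0$ it has two zeros $\lambda_n,\bar\lambda_n$, possibly equal, in $|k-n|<\frac1{16}$. It has no others. On $\Omega$ it has an analytic root $y=\sin(\pi k)(1+O(1/k))$, and $e^{\pi|\im k|}\le C_0|y|$.
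\item[(b)] On $\Omega$, the matrix $H=N/y$ satisfies $H^2=I$, $H^\dagger=H$, $|H|\le2$ and
\begin{equation}\label{Hexp}
H=\sigma_3+\frac{iQ}k+\frac{(Q_x-|q|^2)\sigma_3}{2k^2}+O(k^{-3}),
\end{equation}
with the coefficients evaluated at $(x,t)=(0,0)$.
\item[(c)] The numbers $\epsilon_n=|\im\lambda_n|^2+\sup_{\mathcal A_n}|P_n^-H|$, $|n|>n_0$, are $O(|n|^{-s})$ for every $s$. For Gevrey data, $\epsilon_n\le Ce^{-c|n|^\gamma}$.
\end{enumerate}
All these statements are uniform on a Gevrey ball.
\end{lemma}

\begin{proof}
Let $w(m)$ be $(1+|m|)^s$ or $e^{\sigma|m|^\gamma}$. Then $\sum|\hat f(m)|w(m)$ is an algebra norm. Let $\nu$ be large, let $|k|\ge\nu-1$, and let $\mathcal F$ project onto the modes $|m|\le\nu/2$. The operator $(\partial_x+2ik)^{-1}\mathcal F$ has norm $O(1/k)$. By contraction,
\[
\Gamma=(\partial_x+2ik)^{-1}\mathcal F(q_0+\bar q_0\Gamma^2)
\]
has a solution of norm $O(1/k)$, analytic in $k$. It satisfies $\Gamma_x+2ik\Gamma=q_0+\bar q_0\Gamma^2+O(\eta)$ uniformly in $x$, where $\eta=1/w(\nu/2)$. Hence the periodic matrix $G=\left(\begin{smallmatrix}1&\Gamma\\-\Gamma^\dagger&1\end{smallmatrix}\right)$ obeys
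\[
G^{-1}(UG-G_x)=\diag(-ik-q_0\Gamma^\dagger,\ ik-\bar q_0\Gamma)+O(\eta).
\]
With $G_0=G|_{x=0}$, Gronwall's inequality gives
\begin{equation}\label{Nasym}
N=G_0\big(f\sigma_3+O(\eta e^{\pi|\im k|})\big)G_0^{-1},\qquad R=f^2+O(\eta e^{2\pi|\im k|}),
\end{equation}
where $f(k)=\sin\pi k+O(k^{-1}e^{\pi|\im k|})$ is analytic.

Take first $s=3$ and $\nu=|k|$. The function $|\sin\pi k|e^{-\pi|\im k|}$ is bounded below at any fixed distance from $\Z$. Thus the large zeros of $R$ approach $\Z$, and Rouch\'e's theorem gives (a). The two zeros near $n$ are conjugate because $R\ge0$ on $\R$. By \eqref{Nasym},
\begin{equation}\label{HG}
H=G_0\sigma_3G_0^{-1}+O(\eta),\qquad k\in\Omega .
\end{equation}
Inserting $\Gamma=q_0/(2ik)+q_0'/(4k^2)+O(k^{-3})$ yields (b).

For (c), take $\nu=|n|$. The main term in \eqref{HG} is analytic on $D_n^+$, so $P_n^-H=O(\eta)$. The function $f$ has one zero $k_n$ in $D_n$, and $|f|\ge c|k-k_n|$ there. Therefore both zeros of $R$ are within $O(\eta^{1/2})$ of $k_n$.
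\end{proof}

\begin{lemma}\label{norm}
Let $\theta=kx+2k^2t$. For fixed $(x,t)$, $\Psi e^{i\theta H}=I+O(1/k)$ as $k\to\infty$ in $\Omega$.
\end{lemma}

\begin{proof}
Periodicity gives $\Psi(x+\pi,t)=\Psi(x,t)T$. Hence $\Psi T\Psi^{-1}$ is the monodromy matrix of the datum $q(x+\cdot,t)$. So $H_{x,t}=\Psi H\Psi^{-1}$ obeys \eqref{Hexp} with the coefficients evaluated at $(x,t)$, locally uniformly in $(x,t)$. The matrix $F=\Psi e^{i\theta H}$ satisfies
\[
F_x=(U+ikH_{x,t})F,\qquad F_t=(V+2ik^2H_{x,t})F,\qquad F(0,0)=I .
\]
Both coefficients are $O(1/k)$ by \eqref{Hexp}.
\end{proof}

\subsection{Removal of multiple eigenvalues}
An \emph{elementary factor} with zero $\zeta$, $\im\zeta>0$, is a matrix $I-\Pi+b_\zeta\Pi$. Here $b_\zeta=(k-\zeta)/(k-\bar\zeta)$, and $\Pi$ is an orthogonal projection of rank one. A product $B$ of such factors satisfies $B^\dagger B=I$ and $B(\infty)=I$.

\begin{lemma}\label{reduce}
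There are a product $B$ of $r\ge0$ elementary factors and a real polynomial $\mathfrak p$ with zeros in $D_0$ such that $BNB^{-1}/\mathfrak p$ is entire and all zeros of $R/\mathfrak p^2$ in $D_0$ are simple and nonreal.
\end{lemma}

\begin{proof}
At a real zero $\zeta$ of $R$, the matrix $N(\zeta)$ is Hermitian and nilpotent, so it vanishes. We divide $N$ by $k-\zeta$.

Let $\zeta$ be a multiple zero with $\im\zeta>0$. If $N(\zeta)=0$, then $N(\bar\zeta)=0$, and we divide by $(k-\zeta)(k-\bar\zeta)$. Otherwise $N(\zeta)$ is nilpotent of rank one. Let $\Pi$ project orthogonally onto its range. In an orthonormal basis with $\Pi=\diag(1,0)$,
\[
N=\begin{pmatrix}u&v\\v^\dagger&-u\end{pmatrix},\qquad u=u^\dagger,\quad u(\zeta)=0,\quad v(\zeta)\ne0 .
\]
Since $R=u^2+vv^\dagger$, the function $v^\dagger$ vanishes at least to second order at $\zeta$, and so does $v$ at $\bar\zeta$. Conjugation by $I-\Pi+b_\zeta\Pi$ replaces $v$ and $v^\dagger$ by $b_\zeta v$ and $v^\dagger/b_\zeta$. The new matrix is entire and vanishes at $\zeta$ and $\bar\zeta$, so we can divide as before.

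Each step preserves $\tr N=0$ and $N^\dagger=N$, and lowers the number of zeros of $\det N$ in $D_0$. The process therefore ends.
\end{proof}

If the zeros of $R$ in $D_0$ are simple, then $B=I$. Otherwise we enlarge $n_0$ until $|B^{\pm1}|\le2$ for $|k|\ge n_0$. This adds only simple or real zeros to $D_0$, so $B$ is unchanged. Put
\[
\tilde N=BNB^{-1},\qquad\tilde H=BHB^{-1}.
\]
Then $\tilde H^2=I$, $\tilde H^\dagger=\tilde H$ and $|\tilde H|\le C_0$ on $\Omega$, and $|P_n^-\tilde H|\le C_0\epsilon_n$ on $\mathcal A_n$ for $n\neq 0$.

The information removed from $N$ is stored in a finite-dimensional space. Let $\zeta_1,\dots,\zeta_r$ be the zeros of the factors of $B$, and let $\mathfrak b=\prod b_{\zeta_j}=\det B$. Let $\mathcal H$ be the $\C^2$-valued Hardy space of the upper half-plane. It carries the inner product of $L^2(\R)$, linear in the first variable. The space $\mathcal K=\mathcal H\ominus\mathfrak b\mathcal H$ consists of the vector polynomials of degree less than $r$ divided by $\prod(k-\bar\zeta_j)$.

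Hermite interpolation identifies $\mathcal K$ with $\mathcal O^2/\mathfrak b\mathcal O^2$, where $\mathcal O$ is the ring of germs of analytic functions on the set $\{\zeta_j\}$. Any matrix over $\mathcal O$ therefore acts on $\mathcal K$ and on $\bigwedge^r\mathcal K$. The range of $B$ in $\mathcal K$ has dimension $r$. Let $\omega_0$ be the wedge product of a basis of this range. Define $f_1,f_2\in\mathcal K$ by $\lim_{k\to\infty}kf=(\langle f,f_1\rangle,\langle f,f_2\rangle)^T$ for $f\in\mathcal K$, and set
\begin{equation}\label{kappa}
\kappa(\omega)=\frac{\langle\omega\wedge f_2,\omega\wedge f_1\rangle}{\|\omega\|^2},\qquad 0\ne\omega\in\textstyle\bigwedge^r\mathcal K .
\end{equation}
If $r=0$, then $\kappa=0$.

\begin{lemma}\label{dress}
For each $(x,t)$ there is a product $B_{x,t}$ of elementary factors with zeros $\zeta_1,\dots,\zeta_r$ such that $\tilde\Psi=B_{x,t}\Psi B^{-1}$ is entire. Moreover $B_{0,0}=B$ and
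\[
\lim_{k\to\infty}k(B_{x,t})_{12}=-2\pi i\,\kappa(\tilde\Psi\omega_0).
\]
\end{lemma}

\begin{proof}
Consider one factor, and let $\Pi'$ project orthogonally onto the range of $\Psi(\zeta)\Pi$. The residues of $(I-\Pi'+b_\zeta\Pi')\Psi(I-\Pi+b_\zeta^{-1}\Pi)$ are multiples of $(I-\Pi')\Psi(\zeta)\Pi$ and $\Pi'\Psi(\bar\zeta)(I-\Pi)$. Both vanish, since $\Psi(\bar\zeta)^*=\Psi(\zeta)^{-1}$. The new matrix again has determinant one and is unitary on $\R$. Induction gives $B_{x,t}$.

The range $W$ of $B_{x,t}$ in $\mathcal K$ has orthogonal complement $\mathcal H\ominus B_{x,t}\mathcal H$ in $\mathcal K$. This complement has the reproducing kernel
\[
\frac i{2\pi}\,\frac{I-B_{x,t}(k)B_{x,t}(w)^*}{k-\bar w}.
\]
Write $B_{x,t}=I+B^{(1)}/k+O(k^{-2})$, where $B^{(1)*}=-B^{(1)}$. Multiply the kernel by $k\bar w$ and let $k=w\to i\infty$. This gives $\frac i{2\pi}B^{(1)}_{12}=\langle\Pi_{W^\perp}f_2,f_1\rangle$. The right side equals $\kappa(\omega)$ for any $\omega$ spanning $\bigwedge^rW$. Since $B_{x,t}\Psi=\tilde\Psi B$ and $\Psi$ acts invertibly, we may take $\omega=\tilde\Psi\omega_0$.
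\end{proof}

\section{The phases}\label{phasesec}

\subsection{Cuts}
Let $z_1,\dots,z_g$ be the zeros of $R/\mathfrak p^2$ in the upper half of $D_0$. Let $\delta\in(0,1]$ be a lower bound for the distances between the $2g$ points $z_j,\bar z_j$.

Consider $g^2+1$ equally spaced directions within $\pi/4$ of the vertical. Each difference $z_i-z_j$ is closer than half the spacing to at most one of them. So for some direction the parallel lines through the $z_j$ are at least $c\delta$ apart. Let the cut $\Sigma_j$ consist of the segment from $z_j$ to $\R$ in this direction and of its mirror image. The cuts lie in $|k|<n_0+\frac1{16}$ and are at least $c\delta$ apart.

Surround $\Sigma_j$ by a positively oriented polygon $\mathcal C_j\subset D_0^-$ with a bounded number of edges. We choose it to enclose no other cut, to stay at distance at least $c\delta$ from all cuts, and to avoid the points $\zeta_i$.

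For $|n|>n_0$ we use the cut $[\bar\lambda_n,\lambda_n]$. Off the cuts, define
\[
y_0=\Big(\prod_{j=1}^g(k-z_j)(k-\bar z_j)\Big)^{1/2}\sim k^g,\qquad y_n=\big((k-\lambda_n)(k-\bar\lambda_n)\big)^{1/2}\sim k .
\]
The functions $y/(\mathfrak py_0)$ and $y/y_n$ extend analytically and without zeros to $D_0^+$ and $D_n^+$, respectively. Hence
\begin{equation}\label{key}
y_n\tilde H\ \text{ extends analytically to $D_n^+$ for every $n$.}
\end{equation}
We write $S=y_0\tilde H$. Define also
\begin{equation}\label{chi}
c_j(k)=\frac1{2\pi i}\oint_{\mathcal C_j}\frac{ds}{y_0(s)(k-s)},\qquad
\chi_j=\begin{cases}y_0c_j&\text{outside }\mathcal C_j,\\1+y_0c_j&\text{inside }\mathcal C_j.\end{cases}
\end{equation}
By Cauchy's formula, $\chi_j$ is analytic off the cuts and independent of the choice of $\mathcal C_j$. It satisfies $\chi_j^\dagger=\chi_j$ and $\chi_j=O(k^{g-1})$, and $|\chi_j|\le C\delta^{-g}$ on $\partial D_0$.

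The next lemma is a form of the classical area theorem.

\begin{lemma}\label{area}
Let $F$ be analytic on $\overline{D_0}\setminus\bigcup\Sigma_j$. Suppose that near each $\Sigma_j$ it equals a constant $a_j$ plus $y_0$ times an analytic function. Write $F=\sum F_l(k/r')^l$ on the circle $|k|=r'=n_0+\frac1{16}$. Then
\[
\sum_{l<0}|l||F_l|^2\le\sum_{l>0}l|F_l|^2,\qquad |a_j|\le C\delta^{-g}\max_{\partial D_0}(|F|+|F'|).
\]
\end{lemma}

\begin{proof}
Apply Stokes' theorem to $\bar F\,dF$ on the cut disk $|k|<r'$. The contribution of $\Sigma_j$ is $\oint\overline{(F-a_j)}\,d(F-a_j)$. It vanishes because $F-a_j$ changes sign across the cut and is $O(|y_0|)$ at the ends. Hence $0\le\iint|F'|^2=\pi\sum l|F_l|^2$.

The function $y_0F'$ is analytic in $D_0$, so the maximum principle applies to it. Also $a_j=F(z_j)$. Integrate $F'$ from $z_j$ to $\partial D_0$ along the prolongation of $\Sigma_j$. On this path $|y_0|\ge c\delta^{g}|k-z_j|^{1/2}$, which gives the second bound.
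\end{proof}

Apply the lemma to $F=\sum a_j\chi_j$. The first inequality bounds $F$ and $F'$ on $\partial D_0$ in terms of the polynomial part of $F$. The second then gives
\begin{equation}\label{periods}
\max_j|a_j|\le C\delta^{-g}\Big\|P_0^+\sum a_j\chi_j\Big\|_0 .
\end{equation}
In particular, the $P_0^+\chi_j$ form a basis of the polynomials of degree less than $g$.

\subsection{Construction of the phases}
Let $f$ be analytic on $\overline{D_n}$. Define constants $\ell_{0j}(f)$, $\ell_n(f)$ and functions $\mathcal R_nf=O(1/k)$, analytic off the cuts in $D_n$, by
\begin{equation}\label{Rdef}
y_0P_0^-\frac f{y_0}=\sum_j\ell_{0j}(f)\chi_j+\mathcal R_0f,\qquad y_nP_n^-\frac f{y_n}=\ell_n(f)+\mathcal R_nf\quad(n\ne0).
\end{equation}
We claim that
\begin{equation}\label{Rbound}
\|\mathcal R_nf\|_n+\sup_{\C\setminus D_n^-}|\mathcal R_nf|\le C_0\sup_{D_n}|f|\times\begin{cases}n_0,&n=0,\\\epsilon_n,&n\ne0.\end{cases}
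\end{equation}
For $n=0$, Lemma \ref{area} applies to
\[
F=f-\mathcal R_0f=\sum\ell_{0j}(f)\chi_j+y_0P_0^+(f/y_0).
\]
It gives $\sum_{l<0}|l||F_l|^2\le C_0n_0\sup_{D_0}|f|^2$, and \eqref{Rbound} follows from the Cauchy--Schwarz inequality. This bound does not involve $\delta$.

For $n\neq0$, we have $y_n=(k-\re\lambda_n)(1+O(\epsilon_n))$ on $|k-n|\ge\frac3{32}$. Writing $P_n^-$ as a Cauchy integral over $|s-n|=\frac3{32}$, we get $y_nP_n^-(f/y_n)=f(\re\lambda_n)+O(\epsilon_n\sup|f|)$ outside $D_n^-$. This proves \eqref{Rbound}.

From now on $n_0$ is so large that $n_0^{-1}+n_0^2\sum_{|n|>n_0}\epsilon_n$ is below a small absolute constant. This is possible by Lemma \ref{asym}(c), uniformly on a Gevrey ball.

\begin{proposition}\label{phases}
There are a function $h=O(1/k)$ analytic on $\Omega$, real numbers $\phi_j$ and $\psi_n$, and functions $u_n$ analytic on $\overline{D_n}$, all linear in $(x,t)$, such that $\Theta=\theta+h$ satisfies
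\begin{equation}\label{Theta}
\Theta=\sum_{j=1}^g\phi_j\chi_j+y_0u_0\ \text{ on }\partial D_0,\qquad\Theta=\psi_n+y_nu_n\ \text{ on }\partial D_n\quad(n\ne0).
\end{equation}
\end{proposition}

\begin{proof}
We seek $h=\sum h_n$ with $h_n=P_n^-h_n$ and
\begin{equation}\label{heq}
h_n=-\mathcal R_n\theta_n,\qquad\theta_n=\theta+\sum_{m\ne n}h_m .
\end{equation}
Use the norm $n_0^{-2}\|h_0\|_0+\sum_{n\ne0}\|h_n\|_n$. By \eqref{Rbound}, the linear part of \eqref{heq} has norm at most $C_0(n_0^{-1}+n_0^2\sum\epsilon_n)\le\frac12$. So there is a unique solution, and
\begin{equation}\label{hbound}
\sup_{\C\setminus D_n^-}|h_n|\le C(|x|+|t|)n^2\epsilon_n,\qquad n\ne0 .
\end{equation}
By Schwarz's lemma, $h=O(1/k)$ on $\Omega$. Equation \eqref{Rdef} gives \eqref{Theta} with $\phi_j=\ell_{0j}(\theta_0)$, $\psi_n=\ell_n(\theta_n)$ and $u_n=P_n^+(\theta_n/y_n)$. All these operations commute with $\dagger$, and $\theta^\dagger=\theta$. Thus $\phi_j$ and $\psi_n$ are real.
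\end{proof}

\section{Main result}\label{mainsec}

\subsection{Motivating remarks}
The function $\tilde\Gamma$ of \cite{FL} is the ratio of the components of an eigenvector of $T$. Its poles come from this normalization, and they are absent from $H$. Lemma \ref{norm} already gives a RH problem with the jump $e^{-i\theta H}$ on the circles $\partial D_n$. Proposition \ref{phases} splits $\theta$ into three parts. The part $h$ can be absorbed outside the circles. By \eqref{key}, the parts $y_nu_n$ can be absorbed inside them. Only the real constants remain, and these matter only modulo $2\pi$.

\subsection{RH problem for $X$}
For real numbers $\alpha_1,\dots,\alpha_g$ and $\beta_n$, $|n|>n_0$, put
\[
\Phi=\sum_j\alpha_j\chi_j,\qquad v_0=e^{-i\Phi\tilde H},\qquad v_n=e^{-i\beta_n\tilde H}=\cos\beta_n-i\sin\beta_n\,\tilde H .
\]

\begin{RHproblem}\label{RH}
Find a $2\times2$ matrix function $X$ on $E$ with the following properties:
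\begin{itemize}
\item $X$ is continuous on $E$ and analytic in its interior.
\item For each $n$, $Xv_n$ is the boundary value on $\partial D_n$ of a function analytic in $D_n$ and continuous on $\overline{D_n}$.
\item $X\to I$ uniformly as $k\to\infty$ in $E$.
\end{itemize}
\end{RHproblem}

By \eqref{key} and \eqref{chi}, $e^{\pm2\pi i\chi_j\tilde H}$ is analytic in $D_0$. The problem therefore depends on $\alpha$ and $\beta$ only modulo $2\pi$, and we may take them in $[-4,4]$.

\begin{theorem}\label{RHth}
Let $q$ be any smooth solution of \eqref{NLS}. For all real $\alpha,\beta$, RH problem \ref{RH} has a unique solution, and $|X|\le C_0$ on $E$. If $\alpha_j\equiv\phi_j(x,t)$ and $\beta_n\equiv\psi_n(x,t)$ modulo $2\pi$, then $Xe^{-i\Theta\tilde H}$ extends to the entire function $\tilde\Psi$, and
\begin{equation}\label{recover}
q(x,t)=q_0(0)+2i\lim_{k\to i\infty}kX_{12}+4\pi\big(\kappa(\omega_0)-\kappa(\tilde\Psi\omega_0)\big).
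\end{equation}
\end{theorem}

\begin{proof}
\textbf{Uniqueness.} The determinant of a solution extends to an entire function. It tends to $1$ on the circles $|k|=n+\frac12$, so it equals $1$. In the same way $X^{(1)}(X^{(2)})^{-1}=I$ for any two solutions.

\textbf{The central circle.} We first find $Z=Z_\alpha=I+O(1/k)$, analytic outside $D_0$, such that $Y=Y_\alpha=Zv_0$ is analytic in $D_0$. Let $L^2_-$ be the range of $P_0^-$ in the matrix-valued space $L^2(\partial D_0)$. The Toeplitz operator $z\mapsto P_0^-(zv_0)$ on $L^2_-$ is Fredholm of index zero, since $\det v_0=1$.

Let $z$ be in its kernel. Since $v_0$ is analytic near the circle, so is $z$. As $v_0v_0^\dagger=I$, the function $zz^\dagger$ extends to an entire function which vanishes at infinity. Thus $zz^*=0$ on $\R\setminus D_0$, and $z=0$. Hence $Z$ exists. Liouville's theorem gives $\det Z=\det Y=1$ and $ZZ^\dagger=YY^\dagger=I$.

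\textbf{A bound for $Z$.} Continue $Z=Ye^{i\Phi\tilde H}$ and $y$ up to the cuts, and consider
\[
\Lambda(k)=\log\max_\pm|Z(\tilde N\pm y)| .
\]
Near $\Sigma_j$ we have $\Phi=\alpha_j+y_0f$ with $f$ analytic. Since $\tilde H(\tilde N\pm y)=\pm(\tilde N\pm y)$ and $\alpha_j$ is real,
\[
|Z(\tilde N\pm y)|=|Y(\tilde N\pm y)e^{\pm iy_0f}| .
\]
The two matrices on the right continue into each other across $\Sigma_j$. The same is true of $Z(\tilde N\pm y)$ across the cuts outside $D_0$. So $e^\Lambda$ is continuous, and $\Lambda$ is subharmonic on $\C$.

On $\R$ the matrix $Z$ is unitary and $|\tilde N|=|y|\le1$, so $\Lambda\le\log2$. Moreover, $\Lambda-\pi|\im k|$ is bounded above. The Phragm\'en--Lindel\"of principle gives $\Lambda\le\log2+\pi|\im k|$. Consequently
\begin{equation}\label{Zbound}
|Z^{\pm1}|\le 2e^{\pi|\im k|}/|y|\le C_0\qquad\text{on }\Omega .
\end{equation}
By the maximum principle, $|Z^{\pm1}|\le C_0$ on all of $\C\setminus D_0^-$.

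\textbf{The other circles.} Let $X=X'Z$, where $X'=I+\sum_{n\ne0}\xi_n$ and $\xi_n=P_n^-\xi_n$. The condition on $\partial D_0$ holds automatically. For $n\neq0$, the condition on $\partial D_n$ says that $X'J_n$ is analytic in $D_n$, where
\[
J_n=Ze^{-i\beta_n\tilde H}e^{i\beta_nP_n^+\tilde H}Z^{-1}.
\]
For $|\beta_n|\le4$, \eqref{Zbound} gives $|J_n-I|\le C_0\epsilon_n$ on $\mathcal A_n$. The conditions amount to
\begin{equation}\label{xieq}
\xi_n=-P_n^-\big(X'(J_n-I)\big),\qquad n\ne0 .
\end{equation}
In the norm $\sum\|\xi_n\|_n$, the linear part of this equation has norm at most $C_0\sum\epsilon_n\le\frac12$. So it has a solution. The formula $X'=(X'J_n)J_n^{-1}$ extends $X'$ boundedly to $\mathcal A_n$, whence
\begin{equation}\label{xibound}
|\xi_n|\le C_0\epsilon_n\quad\text{outside }\overline{D_n^-}.
\end{equation}
It follows that $X$ solves the RH problem, that $|X|\le C_0$, and that $k(X-I)$ has a limit as $k\to i\infty$.

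\textbf{Reconstruction.} Let $\alpha\equiv\phi$ and $\beta\equiv\psi$. By Lemma \ref{norm},
\[
\tilde\Psi e^{i\Theta\tilde H}=B_{x,t}\,(\Psi e^{i\theta H})\,e^{ihH}B^{-1}=I+O(1/k).
\]
Near each cut, $\Theta-\Phi$ or $\Theta-\beta_n$ is a multiple of $2\pi$ plus $y_n$ times an analytic function. By \eqref{key}, $\tilde\Psi e^{i\Theta\tilde H}v_n$ is therefore analytic in $D_n$. Uniqueness gives $X=\tilde\Psi e^{i\Theta\tilde H}$.

Thus $H_{x,t}=FHF^{-1}$ with $F=B_{x,t}^{-1}XB$. Comparing the $(12)$ entries at order $1/k$ and using \eqref{Hexp}, we find $q(x,t)=q_0(0)+2i\lim kF_{12}$. Lemma \ref{dress} turns this into \eqref{recover}.
\end{proof}

\subsection{Main result}
We use the oracle model of computable analysis \cite{Ko}. A \emph{machine} is a Turing machine which can ask for $x\in[0,\pi]$, $t\in\R$ or $\hat q_0(m)$ with error $2^{-l}$, where $m$ and $l$ are written in unary. It must work for all valid answers. Time is the number of bit operations. We put $\tau=\log_2(2+|t|)$.

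\begin{theorem}\label{mainth}
Let $q$ be the solution of \eqref{NLS}, and let $\mathcal G$ be a Gevrey ball.
\begin{enumerate}
\item[(a)] For every Gevrey datum $q_0$ there is a machine which computes $q(x,t)$ with error $2^{-p}$ in time polynomial in $p+\tau$. For every smooth datum and every $\eta>0$, there is one which does so in time $O(2^{\eta(p+\tau)})$.
\item[(b)] There are $n_0=n_0(\mathcal G)$ and a single machine with the following property. Given $q_0\in\mathcal G$ and $d\geq1$ such that the zeros of $R$ in $D_0$ are simple and at least $2^{-d}$ apart, it computes $q(x,t)$ with error $2^{-p}$ in time polynomial in $p+\tau+d$.
\item[(c)] There is a single machine which, for every $q_0\in\mathcal G$, computes $\check q(x,t)$ with error $2^{-p}$ in time polynomial in $p+\tau$. Here $\check q$ is an exact solution of \eqref{NLS} whose datum $\check q_0\in\mathcal G$ does not depend on $(x,t)$ and satisfies $\|\check q_0-q_0\|_{\mathcal G}\le2^{-p}$.
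\item[(d)] Suppose $\rho>\sqrt2$. A machine which computes $q(0,t)$ with error $\frac12$ for all $q_0$ in a neighborhood of $\sqrt2$ in $\mathcal G$ has worst-case time at least $ct$, for all large integers $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
The machine in (a) contains finitely many bits of information about $q_0$, such as the multiplicities of the nonreal eigenvalues. Part (d) shows that some dependence on $q_0$ is unavoidable. If the Fourier coefficients are computable in polynomial time, for example if $q_0$ is a trigonometric polynomial with rational coefficients, then (a) needs no oracle for the datum.
\end{remark}

\section{The algorithm}\label{algsec}

\subsection{Doubling the angles}
When eigenvalues nearly collide, our bound for $\Phi$ is a power of $1/\delta$, and the resulting bound for $v_0$ is exponential in that power. We therefore avoid $v_0$ and obtain $Z_{2\alpha}$ directly from $Z_\alpha$. For a constant matrix $A$, put
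\[
K_A=(SZ_\alpha^{-1}A+Z_\alpha^{-1}AS)Z_\alpha^{-1}\qquad\text{on }\partial D_0 .
\]
By \eqref{Zbound}, $|K_A|\le C|A|$, independently of $\alpha$ and $\delta$.

\begin{lemma}\label{double}
For all real $\alpha$ and all $A$, we have $P_0^-(Z_{2\alpha}K_A)=0$. Moreover, with $A$ running over the four matrix units,
\begin{equation}\label{lower}
\|z\|_{L^2}\le C\delta^{-C}\max_A\|P_0^-(zK_A)\|_{L^2},\qquad z\in L^2_- .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $S_\alpha=Z_\alpha SZ_\alpha^{-1}=Y_\alpha SY_\alpha^{-1}$ is analytic on $D_0^+$. It is bounded there by $C$, by \eqref{Zbound} and the maximum principle. Let $L_A=S_\alpha A+AS$, so that $K_A=(Z_\alpha^{-1}L_A)Z_\alpha^{-1}$. Since $S^2$ is scalar, the factor in parentheses commutes with $S$, and hence with $v_0$. Using $Z_\alpha^{-1}=v_0Y_\alpha^{-1}$ twice, we get $K_A=v_0^2Y_\alpha^{-1}L_AY_\alpha^{-1}$. Therefore
\[
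W_A:=Z_{2\alpha}K_A=Y_{2\alpha}Y_\alpha^{-1}L_AY_\alpha^{-1}
\]
is analytic in $D_0$. It is bounded by $C|A|$, and $\det W_A=\det L_A$.

For $A=uv^T$ we have $\det L_A=\det[S_\alpha u,u]\,\det[v,S^Tv]$. The coefficients of the quadratic form $\det[S_\alpha u,u]$ are fixed nonzero multiples of the three independent entries of $S_\alpha$, and likewise for the second factor. Let $u$ and $v$ run over $e_1,e_2,e_1+e_2$. Then every product of an entry of $S_\alpha$ and an entry of $S$ is a fixed linear combination of the nine functions $\det L_A$.

The resultant of $y_0^2$ and $(y_0^2)'$ has modulus at least $c\delta^C$. So there are polynomials $a_1,a_2$ of bounded degree, with coefficients $O(\delta^{-C})$, such that $2a_1y_0^2+a_2(y_0^2)'=1$. Since $2y_0^2=\tr S^2=\tr S_\alpha^2$,
\[
1=\tr\big(S(a_1S+a_2S')\big)\,\tr\big(S_\alpha(a_1S_\alpha+a_2S_\alpha')\big)=\sum_Aa_A\det W_A .
\]
The sum is over the nine matrices above, and the $a_A$ are analytic and $O(\delta^{-C})$ on $\overline{D_0}$.

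Let $z\in L^2_-$ and $\tilde z=zZ_{2\alpha}^{-1}\in L_-^2$. Then $zK_A=\tilde zW_A$, and
\[
\tilde z=P_0^-\sum_A\tilde zW_A\,a_A\operatorname{adj}W_A=P_0^-\sum_AP_0^-(zK_A)\,a_A\operatorname{adj}W_A .
\]
As $K_A$ is linear in $A$, this proves \eqref{lower}.
\end{proof}

\subsection{Solving the RH problem}
Let $p'$ be a working precision. Choose $M=M(p')\ge p'+n_0$ such that
\[
\sum_{|n|>M}(|\hat q_0(n)|+n^2\epsilon_n)\le2^{-p'}.
\]
By Lemma \ref{asym}(c), we can take $M=O(p'^{1/\gamma})$ on a Gevrey ball. For a smooth datum we can take $M=O(2^{p'/s})$, for any $s$.

We use the following standard facts. Arithmetic, exponentials, roots of polynomials of fixed degree and solutions of rational linear systems are computable in polynomial time. If a function is analytic and bounded by $K$ on a fixed annulus, the trapezoidal rule with $O(L+p'+\log K)$ nodes gives its Laurent coefficients of order at most $L$ with error $2^{-p'}$. Finally, suppose that a map on a weighted $\ell^1$ space is a contraction with constant $\frac12$. Truncating it to finitely many coordinates moves its fixed point by at most twice the norm of the omitted coordinates of that point.

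\begin{proposition}\label{compute}
Suppose that $B$ is known to $p'$ bits and that $\delta=2^{-d}$, $d\ge1$. In time polynomial in $M+\tau+d$ one can compute the $\phi_j$, representatives $\alpha_j\in[-4,4]$, the functions $u_0$ and $X$ on $\partial D_0$, and $\lim kX_{12}$. The errors are at most $2^{-p'}K$ whenever this number is less than one, where
\begin{equation}\label{loss}
\log K\le C(\log M+\tau+d^2+d\log p').
\end{equation}
\end{proposition}

\begin{proof}
We keep the circles with $|n|\le M$, and $O(p')$ Laurent coefficients on each.

\textbf{Step 1: The monodromy matrix.} We need $T(k)$ only for $|k|\le M+1$ and $|\im k|\le n_0+1$. Truncating the Fourier series of $q_0$ at $M$ changes it by $O(2^{-p'})$. Divide $[0,\pi]$ into $M$ equal intervals. Take the complex disk of radius $2\pi/M$ around the left end of an interval. There the truncated $U$ is $O(M)$, so the propagator is bounded. Hence $O(p'+\log M)$ Taylor coefficients suffice, and the differential equation gives them recursively.

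This yields $N$, $R$, $y$ and $\tilde H$. The integrals $\oint_{\partial D_n}k^lR'/R\,dk$ give the power sums of the zeros of $R$ in $D_n$. From them we get the polynomials $y_n^2$; for $n=0$ we first subtract the contribution of $\mathfrak p^2$, which we take as given together with $B$. The points $z_j$ follow with a loss of $O(d)$ bits.

\textbf{Step 2: The functions $\chi_j$.} Choose the cuts and polygons as in Section \ref{phasesec}. Each edge of $\mathcal C_j$ can be divided into $O(d)$ pieces, each shorter than half its distance to $\partial D_0$ and to the zeros of $y_0$. On each piece the Taylor series of the integrand in \eqref{chi} converges geometrically for $k\in\partial D_0$. This gives $\chi_j$ on $\partial D_0$. By \eqref{periods}, the maps $\ell_{0j}$ and $\mathcal R_0$ can then be applied with a loss of $O(d)$ bits.

\textbf{Step 3: The angles.} Iterate the truncated equation \eqref{heq} $O(p')$ times. By \eqref{Rbound} and \eqref{hbound}, the omitted coordinates have norm $O(2^{\tau-p'})$. This gives $\phi_j$, $u_0$, and $\psi_n$ for $|n|\le M$. Subtracting multiples of $2\pi$, we obtain $\alpha_j,\beta_n\in[-4,4]$. No exact comparison is needed, because $4>\pi$.

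\textbf{Step 4: The matrix $Z_\alpha$.} Since $|\chi_j|\le C\delta^{-g}$, there is $m=O(d)$ such that the jump $v_0$ for $2^{-m}\alpha$ is within $\frac12$ of $I$. Then $z\mapsto P_0^-(zv_0)$ is bounded below by $\frac12$. We find $Z_{2^{-m}\alpha}$ from the equation $P_0^-(Zv_0)=0$, and then double $m$ times using the equations of Lemma \ref{double}. Each system is solved by least squares over the first $O(p')$ Laurent coefficients, and the result is rounded.

Suppose that $S$ and the current matrix $Z$ are known with uniform error $e\ge2^{-p'}$ on $\partial D_0$. Then the $K_A$ are known with error $O(e)$. If $e\le c\delta^C$, the bound \eqref{lower} persists for the approximate system with twice the constant. By \eqref{Zbound}, the coefficients of the next matrix $Z$ decay geometrically, uniformly in the angles and in $\delta$. Its truncation therefore has residual $O(e)$. Hence the least squares solution has uniform error at most $C\delta^{-C}\sqrt{p'}\,e$. The same argument applies to the initial system. In total we lose $O(d^2+d\log p')$ bits.

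\textbf{Step 5: The matrix $X$.} Form the $J_n$, and iterate the truncated equation \eqref{xieq} $O(p')$ times. By \eqref{xibound}, the omitted coordinates have norm $O(2^{-p'})$. Then $X=X'Z$, and $\lim k(X-I)$ is the sum of the $1/k$ coefficients of $Z$ and of the $\xi_n$.

All the remaining operations are sums, products and quadratures of polynomial size. They amplify errors by at most a fixed power of $M2^{\tau+d}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}(a)--(c)}

\begin{proof}[Proof of (b)]
Here $B=I$, $\mathfrak p=1$ and $\kappa=0$, and all constants depend only on $\mathcal G$. Apply \eqref{recover} and Proposition \ref{compute} with $p'=C(p+\tau+d^2)$.
\end{proof}

\begin{proof}[Proof of (a)]
Now $q_0$, and hence $d$, is fixed. The machine stores an isolating rational circle and the multiplicity for each zero of $R$ in $D_0$. It also stores which case occurs at each step of Lemma \ref{reduce}. The zeros are then contour integrals of $kR'/R$. The value at $\zeta$ of the current matrix $N$ is a Cauchy integral over $\partial D_0$, and $\Pi=N(\zeta)N(\zeta)^*/\tr(N(\zeta)N(\zeta)^*)$. Thus $B$, $\mathfrak p$, $\omega_0$, $f_1$, $f_2$ and the inner product of $\mathcal K$ are computable with a loss of $O(1)$ bits. Proposition \ref{compute} gives $\lim kX_{12}$.

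It remains to evaluate $\kappa(\tilde\Psi\omega_0)$, although $\tilde\Psi$ may be exponentially large in $t$. Let $Y_0$ be the extension of $Xv_0$ to $D_0$. Since $\phi_j-\alpha_j\in2\pi\Z$, equations \eqref{chi} and \eqref{Theta} give, near the points $\zeta_i$,
\[
\tilde\Psi=Y_0\,e^{i\sum\alpha_jc_jS}\,e^{-i(u_0+\sum\phi_jc_j)S}.
\]
Write $u_0+\sum\phi_jc_j=xw_1+tw_2$. On $\bigwedge^r\mathcal K$ we obtain
\[
\tilde\Psi\omega_0=\mathcal M(x,t)\,e^{t\mathcal L}\omega_0 .
\]
Here $\mathcal L$ is the constant generator of the action of $e^{-itw_2S}$, and $\mathcal M$ is the action of $Y_0e^{i(\sum\alpha_jc_j-xw_1)S}$. We have $|X|\le C_0$, $\det Y_0=1$, $|\alpha_j|\le4$ and $x\in[0,\pi]$. Hence $\mathcal M^{\pm1}$ are bounded uniformly in $t$. Both $\mathcal M$ and $\mathcal L$ are obtained from Proposition \ref{compute} and \eqref{chi} by Cauchy integrals.

Decompose $\omega_0=\sum\omega^\mu$ along the generalized eigenspaces of $\mathcal L$, keeping only the nonzero terms. Among the eigenvalues $\mu$ that occur, let $\mu_*$ maximize $\re\mu$ if $t\ge0$ and minimize it if $t<0$. The machine stores which eigenvalues occur, their multiplicities and isolating circles, and the two choices of $\mu_*$. The $\mu$ and $\omega^\mu$ are then contour integrals of the resolvent. With $\nu=\dim\bigwedge^r\mathcal K$, put
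\[
\omega(t)=e^{-\mu_*t}e^{t\mathcal L}\omega_0=\sum_\mu e^{(\mu-\mu_*)t}\sum_{l<\nu}\frac{t^l}{l!}(\mathcal L-\mu)^l\omega^\mu .
\]
Every exponential in this sum has modulus at most one. It is computable in time polynomial in $p'+\tau$: reduce the imaginary part of the exponent modulo $2\pi$, and return zero if the real part is found to be below $-p'$.

The operator $\mathcal L-\mu_*$ is nilpotent on its generalized eigenspace. Projecting onto this space gives the lower bound in
\[
c(1+|t|)^{-\nu}\le\|\omega(t)\|\le C(1+|t|)^\nu .
\]
Since $\kappa$ is invariant under scaling, $\kappa(\tilde\Psi\omega_0)=\kappa(\mathcal M\omega(t))$. By \eqref{kappa}, this number is computable with a loss of $O(\tau)$ bits.

For a Gevrey datum, take $p'=C(p+\tau)$. For a smooth datum, take $M=O(2^{p'/s})$ with $s$ large. The constant in \eqref{loss} and the degree of the polynomial time bound do not depend on $s$. So $p'=C(p+\tau)+O(1)$ suffices, and the time is $O(2^{C'(p+\tau)/s})$ with $C'$ independent of $s$.
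\end{proof}

\begin{proof}[Proof of (c)]
The estimate $\Delta=2\cos\pi k+O(k^{-1}e^{\pi|\im k|})$ holds uniformly for all off-diagonal potentials $Q$ in a bounded subset of $C^1$, without any symmetry \cite[Chapter I]{GK}. For $q_0,q_1\in\mathcal G$, let $Q_0,Q_1$ be the associated matrices and put $Q_s=(1-s)Q_0+sQ_1$. We choose $n_0(\mathcal G)$ so large that, for all complex $s$ with $|s-1|\le3$, the function $R$ of $Q_s$ has $4n_0+2$ zeros in $D_0$ and none on $\partial D_0$. The discriminant $\mathcal D(s)$ of these zeros is then analytic in $s$ and bounded by $C$.

Take $q_1=\eta\sum_{|m|\le n_0}e^{2imx}$. For $|n|\le n_0$ and bounded $z$, first-order perturbation theory gives
\[
(-1)^nT(n+\eta z)=I+\pi\eta\begin{pmatrix}-iz&1\\-1&iz\end{pmatrix}+O(\eta^2).
\]
Hence $R(n+\eta z)=\pi^2\eta^2(z^2+1+O(\eta))$. Fix a small rational $\eta>0$. Then $q_1\in\mathcal G$, and its $4n_0+2$ zeros are simple, one near each point $n\pm i\eta$. So $\mathcal D(1)$ is a nonzero constant independent of $q_0$.

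By Jensen's formula, $\mathcal D$ has at most $\nu=\nu(\mathcal G)$ zeros $s_i$ in $|s-1|\le2$. The quotient $\mathcal D/\prod(s-s_i)$ has no zeros there. It is bounded above by the maximum principle on $|s-1|\le3$, and it is bounded below at $s=1$. Harnack's inequality gives
\[
|\mathcal D(s)|\ge c\prod_i|s-s_i|,\qquad0\le s\le1 .
\]
Let $\varepsilon=2^{-p}/(\nu\lceil2\rho\rceil)$, where we may assume $\nu\ge1$. One of the points $s=0,\varepsilon,\dots,\nu\varepsilon$ is at distance at least $\varepsilon/2$ from all the $s_i$. At that point $|\mathcal D(s)|\ge c2^{-\nu p}$.

The machine computes $\mathcal D$ at these $\nu+1$ points to $O(p)$ bits, using the power sums of Step 1. It selects a point $s$ with the largest computed modulus. The datum $\check q_0=(1-s)q_0+sq_1$ lies in $\mathcal G$ and is within $2^{-p}$ of $q_0$. Its zeros in $D_0$ are at least $c|\mathcal D(s)|^{1/2}$ apart. Part (b) applies to it with $d=O(p)$.
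\end{proof}

\section{Example: A plane wave and its homoclinic orbit}\label{exsec}

\subsection{Solution of the RH problem}
Let $q_0=\sqrt2$, and let $Q_0$ be the associated matrix. With $y_0=\sqrt{k^2+2}$,
\[
H=\frac{k\sigma_3+iQ_0}{y_0},\qquad N=\sin(\pi y_0)H,\qquad R=\sin^2(\pi y_0).
\]
The zeros $\pm i\sqrt2$ are simple. The zeros $\pm\sqrt{n^2-2}$, $n\ge1$, are double, and they include the nonreal pair $\pm i$. The matrix $N$ vanishes at every double zero, so $B=I$, $g=1$ and $\chi_1=1$. Proposition \ref{phases} gives $\Theta=(x+2kt)y_0-2t$ and $\phi_1=-2t$. The solution of RH problem \ref{RH} is
\[
X=e^{-i\alpha_1\sigma_3}e^{i\alpha_1H},\qquad\lim_{k\to\infty} kX_{12}=-\sqrt2\,e^{-i\alpha_1}\sin\alpha_1 .
\]
Formula \eqref{recover} yields $q=\sqrt2e^{-2i\alpha_1}=\sqrt2e^{4it}$.

\subsection{Proof of Theorem \ref{mainth}(d)}
The pair $\pm i$ gives rise to the Akhmediev breather \cite{AK}, which is the solution
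\[
q_A(x,t)=\sqrt2\,e^{4it}\,\frac{\cos2x+i\sqrt2\sinh4t}{\sqrt2\cosh4t-\cos2x}
\]
of \eqref{NLS}. For a large integer $t_0$, consider the solution $q^*(x,t)=ie^{4it_0}q_A(x,t-t_0)$. We have $q^*(x,0)=\sqrt2+O(e^{-4t_0})$, uniformly in any fixed strip around $\R$. Therefore
\[
\|q^*(\cdot,0)-\sqrt2\|_{\mathcal G}\le Ce^{-4t_0},\qquad |q^*(0,t_0)|=2+\sqrt2 .
\]
Run the machine at $(0,t_0)$ with an oracle for $q_0=\sqrt2$ whose errors are at most half of those allowed. Every answer to a query with $2^{-l-1}\ge Ce^{-4t_0}$ is also valid for $q^*(\cdot,0)$. If the machine made only such queries, its output would be within $\frac12$ of a number of modulus $\sqrt2$ and of a number of modulus $2+\sqrt2$. This is impossible. Hence it makes a query with $l\ge4t_0/\log2-C$, and writing that query takes at least $l$ steps. \qed

\end{document}
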